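# Four pencils of tubes: explicit and sharp exponents, with applications to radial projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Shen proved that four non-collinear $(\delta,\sigma)$-pencils of tubes meet in area $\lesssim\delta^{2-2\sigma+\epsilon_0}$, for an unspecified $\epsilon_0(\sigma)>0$. We prove this for every $\epsilon_0<\min\{\sigma/6,(1-\sigma)/2\}$, and show that this range is optimal when $\sigma\ge 3/4$. We deduce that a planar set of dimension $t$ has a radial projection of packing dimension at least $\min\{6t/11,(2t+1)/5\}$ from one of any four points in general position. This is sharp for $t\ge 11/8$. The same bound holds for Hausdorff dimension from almost every pin of a measure that is not concentrated near lines. We also disprove the Liu–Shen conjecture on radial projections, and improve the bound for four pencils of $n$ lines from $n^{11/6}$ to $n^{9/5}$.

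## 1. Introduction

Let $\pi_p(y)\in\mathbb R/\pi\mathbb Z\cong[0,\pi)$ be the direction of the line through $p$ and $y$, and write $\pi_pY=\pi_p(Y\setminus\{p\})$. Scales $\delta\le1$ are dyadic, $N_\delta$ is the $\delta$-covering number, and $C$ denotes an absolute constant that may change from line to line.

For $K\ge1$, a finite set $A\subset\mathbb R^d$ is a **$(\delta,s,K)$-set** if
$$\#(A\cap Q)\le K(r/\delta)^s\quad\text{for every dyadic cube $Q$ of side } r\ge\delta .$$
This is the Katz–Tao condition [KT]. A **$(\delta,\sigma,K)$-pencil** with tip $p$ is a set $\{y\neq p:\operatorname{dist}(\pi_p(y),A)\le\delta\}$, where $A$ is a $(\delta,\sigma,K)$-set.

### Previous results

*Pencils of tubes.* The theorem underlying the paper of Liu and Shen [LS, Theorem 1.7] concerns four $(\delta,\sigma,\delta^{-o(1)})$-pencils, where $0<\sigma<1$. Their tips are quantitatively non-collinear, and the lines joining the tips stay away from $[0,1]^2$. The conclusion is
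$$|P_1\cap P_2\cap P_3\cap P_4\cap[0,1]^2|\lesssim\delta^{2-2\sigma+\epsilon_0}\tag{1}$$
for some $\epsilon_0(\sigma)>0$. The proof uses the discretized sum-product theorem and three applications of the Balog–Szemerédi–Gowers theorem. Raz and Zahl [RZ] obtained $\epsilon$-gains for more general nonlinear projections. To my knowledge, no value of $\epsilon_0$ has been stated in the literature, and the optimal value was not known for any $\sigma$.

*Radial projections.* The radial projection theorems of [LS] were superseded by Orponen, Shmerkin and Wang [OSW], who also settled the problem for direction sets. The best pinned bound is due to Csörnyei and Stull [CS]. If $X,Y$ are Borel, $s=\dim_HX>0$, $t=\dim_HY$, and $X$ is not contained in a line, then
$$\sup_{x\in X}\dim_H\pi_xY\ge\min\{(s+t)/2,\;t,\;1\}.\tag{2}$$
This degenerates to $t/2$ as $s\to0$.

Liu and Shen conjectured that the value $\min\{t,1\}$ is attained whenever $\dim_H(X\setminus\ell)=s>0$ for all lines $\ell$ [LS, Conjecture 1.5]. They also asked for the weaker bound $t/2+\epsilon_0(t)$, with a gain independent of $s$. Marstrand-type projection theorems are now known under non-concentration hypotheses imposed locally at most scales [CSWZ]. We make no such local assumption.

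*Pencils of lines.* Roche-Newton and Warren [RW] proved that four pencils of $n$ lines with non-collinear centres have $O(n^{11/6})$ common points. There are examples with $\gtrsim n^{3/2}$ common points [ARS].

### New results

Put
$$\Theta(\sigma)=\max\Big\{\frac{11\sigma}6,\frac{5\sigma-1}2\Big\},\qquad \Phi(t)=\Theta^{-1}(t)=\min\Big\{\frac{6t}{11},\frac{2t+1}5\Big\}.$$

**Theorem A.** *Let $0<\sigma<1$, $\epsilon>0$ and $R\ge2$. Let $p_1,\dots,p_4\in B(0,R)$, and suppose the triangle $p_1p_2p_3$ has area at least $1/R$. Let $\Omega$ be the set of $y\in B(0,R)$ for which all six triangles $yp_ip_j$ have area at least $1/R$. If $P_i$ is a $(\delta,\sigma,K_i)$-pencil with tip $p_i$, then*
$$N_\delta(\Omega\cap P_1\cap P_2\cap P_3\cap P_4)\lesssim_{\sigma,\epsilon}R^C(K_1K_2K_3)^{1/2}K_4\,\delta^{-\Theta(\sigma)-\epsilon}.$$
*In particular, (1) holds for every $\epsilon_0<\min\{\sigma/6,(1-\sigma)/2\}$.*

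The last assertion follows because, after relabelling the tips, the hypotheses of [LS] allow $R,K_i=\delta^{-o(1)}$.

**Theorem B.** *Let $Y\subset\mathbb R^2$ be a nonempty Borel set.*

1. *If no three of $p_1,\dots,p_4$ are collinear, then $\max_i\dim_P\pi_{p_i}Y\ge\Phi(\dim_HY)$.*
2. *Let $\mu$ be a compactly supported Borel probability measure. Let $\omega(r)$ be the supremum of the $\mu$-measures of $r$-neighbourhoods of lines. If $\int_0^1\omega(r)\,dr/r<\infty$, then $\dim_H\pi_xY\ge\Phi(\dim_HY)$ for $\mu$-almost every $x$.*

Here $\Phi(t)=t/2+\min\{t/22,(2-t)/10\}$. Every Borel set of dimension $s>0$ on a circle or parabola carries a measure as in part 2. For such pins, part 2 improves (2) whenever $s<\min\{t/11,(2-t)/5\}$.

**Theorem C (sharpness).** *Let $1/3<\sigma<1$ and $t<(5\sigma-1)/2$. Suppose no three of $p_1,\dots,p_4$ are collinear. There is a compact set $Y$, disjoint from the lines $p_ip_j$, with $\dim_HY>t$ and*
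$$N_\delta(\pi_{p_i}Y\cap I)\lesssim(|I|/\delta)^\sigma\quad\text{for all $i$, all $\delta$ and all arcs $I$ with }|I|\ge\delta .$$

Rescale a small piece of $Y$ into $[0,1]^2$. Its $\delta$-neighbourhood has area $\gtrsim\delta^{2-t}$ and lies in four $(\delta,\sigma,O(1))$-pencils. Hence **for $3/4\le\sigma<1$ the supremum of admissible $\epsilon_0$ in (1) is exactly $(1-\sigma)/2$.** Likewise, Theorem B(1) is optimal for $\dim_HY\ge11/8$. I do not claim optimality in the remaining ranges.

**Theorem D.** *Let $0<s<1$ and $0<t<2$. For each of the following statements there are compact sets $X,Y$, of Hausdorff dimensions $s,t$, that satisfy it.*

1. *$\dim_H(X\setminus\ell)=s$ for every line $\ell$, and $\dim_H\pi_xY\le(s+t)/2$ for all $x\in X$.*
2. *$X$ lies on a parabola, and $\dim_H\pi_xY\le 2t/3+s$ for all $x\in X$.*

By part 1, the Liu–Shen conjecture is false and their weaker question has a negative answer as posed. Theorem B answers that question positively for packing dimension, and for Hausdorff dimension when non-collinearity is made quantitative. By part 2, the constant $6/11$ in Theorem B(2) cannot be raised above $2/3$.

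**Theorem E.** *Four pencils of at most $n$ lines in $\mathbb{RP}^2$, whose centres are distinct and not all collinear, have $O(n^{9/5})$ points lying on a line of each pencil.*

### Sources of the ideas

The Cauchy–Schwarz reduction in Section 4 adapts the argument of [RW] for lines. It needs a Szemerédi–Trotter bound for tubes, which we prove in Section 3 for all $\sigma$. That proof combines a theorem of Demeter and O'Regan [DO] with the high–low method of Guth, Solomon and Wang [GSW], applied to short segments in a two-scale scheme like that of [WW]. The example in Theorem C comes from the classical logarithmic identities of the web formed by four pencils. Theorem D adapts the construction of Kaufman and Mattila [KM]. The use of consecutive points in Theorem E is in the spirit of [SZ].

## 2. Preliminaries

**Lemma 2.1.** *A $(\delta,s,K)$-set is a union of $\lceil K\rceil$ many $(\delta,s,2)$-sets.*

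*Proof.* Order the set $A$ so that the points in each dyadic cube are consecutive. Colour them cyclically with $\lceil K\rceil$ colours. Each colour has at most $\#(A\cap Q)/K+1$ points in a dyadic cube $Q$. ∎

The next lemma is a version of the covering lemma in [KT].

**Lemma 2.2.** *Let $W$ be a compact set of directions with $\dim_HW<\sigma$, and let $k_0\ge1$. There are finitely many $(2^{-k},\sigma,1)$-sets $A_k\subset2^{-k}\mathbb Z$, with distinct $k\ge k_0$, whose closed $2^{-k}$-neighbourhoods cover $W$.*

*Proof.* Take a finite cover by dyadic intervals with $\sum|J|^\sigma\le2^{-k_0\sigma}$, and let $\rho$ be its shortest length. Among covers by dyadic intervals of length at least $\rho$, choose one minimizing $\sum|J|^\sigma$. All its intervals have length at most $2^{-k_0}$. By minimality, those inside any dyadic interval $J'$ contribute at most $|J'|^\sigma$. Let $A_k$ consist of the left endpoints of those of length $2^{-k}$. ∎

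We identify $\ell=(a,b)$ with the line $y=ax+b$. Our only non-classical input is the following case of [DO, Theorem 1.3], in which their parameters $s$ and $d$ both equal $\sigma$. It is deduced there from the two-ends estimate of Wang and Wu [WW], which rests on the Furstenberg set theorem of Orponen–Shmerkin and Ren–Wang.

**Theorem 2.3 (Demeter–O'Regan).** *Let $0<\sigma<1$ and $\sigma^*=\min\{2\sigma,2-2\sigma\}$. Let $L=A\times B$, where $A,B\subset[-1,1]$ are $(\delta,\sigma,2)$-sets. For each $\ell\in L$, let $\mathcal Y(\ell)$ be a family of dyadic $\delta$-squares in $[-3,3]^2$, each within distance $\delta$ of $\ell$, whose centres form a $(\delta,\sigma^*,2)$-set. Then, for every $\epsilon>0$,*
$$\sum_{\ell\in L}\#\mathcal Y(\ell)\lesssim_{\sigma,\epsilon}\delta^{-\epsilon}\,(\delta^{-2\sigma}\#L)^{1/3}\Big(\#\bigcup_{\ell\in L}\mathcal Y(\ell)\Big)^{2/3}.$$

## 3. An incidence theorem

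For a finite set $Z$ of points and a finite set $L$ of lines, let
$$I_w(Z,L)=\#\{((x,y),(a,b))\in Z\times L:|y-ax-b|\le w\}.$$
Put $\Gamma(\sigma)=\max\{8\sigma/3,\,4\sigma-1\}$.

**Theorem 3.1.** *Let $0<\sigma<1$, $\epsilon>0$ and $M\ge2$. Let $A,B\subset[-M,M]$ be $(\delta,\sigma,K)$-sets, and let $Z\subset[-M,M]^2$ be a $(\delta,2\sigma,K')$-set. Then*
$$I_{M\delta}(Z,A\times B)\lesssim_{\sigma,\epsilon}M^CK^2K'\,\delta^{-\Gamma(\sigma)-\epsilon}.$$

For $\sigma\le1/2$ this follows from [DO], and for $\sigma\ge3/4$ it follows from Fu and Ren [FR]. The proof below covers the gap as well.

*Proof.* We may take $M$ to be a power of $2$. Divide $x,a$ by $2M$ and $y,b$ by $4M^2$. This multiplies $K,K'$ by at most $M^C$. By Lemma 2.1, it suffices to show
$$\mathcal J(\delta)\lesssim_{\sigma,\epsilon}\delta^{-\Gamma(\sigma)-\epsilon}.$$
Here $\mathcal J(\delta)$ is the maximum of $I_\delta(Z,A\times B)$ over $(\delta,\sigma,2)$-sets $A,B\subset[-1,1)$ and $(\delta,2\sigma,2)$-sets $Z\subset[-1,1)^2$.

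Fix such sets and put $L=A\times B$, so that $\#L,\#Z\lesssim\delta^{-2\sigma}$. If $\sigma\le1/2$, then $\sigma^*=2\sigma$. Theorem 2.3, applied to the squares containing the points incident to each line, gives the claim.

Now suppose $\sigma>1/2$, so that $\sigma^*=2-2\sigma$. Let $S\ge4$ be a power of $2$, to be chosen in terms of $\epsilon$, and assume $S\delta\le1$. For a line $\ell=(a,b)$ and an interval $J$, put
$$n(\ell,J,w)=\#\{(x,y)\in Z:x\in J,\ |y-ax-b|\le w\}.$$

**Step 1: cutting each line.** For $\ell\in L$, cover the abscissae of the points counted by $n(\ell,[-1,1),\delta)$ by a family $\mathcal C_\ell$ of dyadic intervals with lengths in $[\delta,1]$. Choose the family to minimize $\sum_J(|J|/\delta)^{\sigma^*}$. Its intervals are disjoint, and minimality gives two further properties.

* **(a)** $n(\ell,J,\delta)\ge(|J|/\delta)^{\sigma^*}$ for each $J\in\mathcal C_\ell$. Otherwise we could replace $J$ by intervals of length $\delta$.
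* **(b)** For each $\theta$, the centres of the intervals of length $\theta$ in $\mathcal C_\ell$ form a $(\theta,\sigma^*,1)$-set. Otherwise we could replace several of them by a common ancestor.

We have $I_\delta(Z,L)=\sum_\ell\sum_{J\in\mathcal C_\ell}n(\ell,J,\delta)$. Call a pair $(\ell,J)$ in this sum *high* if
$$n(\ell,J,S\delta)\le\frac S{12}\,n(\ell,J,\delta),$$
and *low* otherwise.

The low pairs contribute at most $\frac{12}SI_{S\delta}(Z,L)$. At scale $S\delta$, Lemma 2.1 splits each of $A,B$ into $O(S^\sigma)$ admissible sets, and $Z$ into $O(S^{2\sigma})$ admissible sets. So the low pairs contribute at most $CS^{4\sigma-1}\mathcal J(S\delta)$.

Divide the high pairs into $O(\log^2(2/\delta))$ classes according to dyadic numbers $\theta,r$ with $|J|=\theta$ and $r\le n(\ell,J,\delta)<2r$. Fix a nonempty class $\mathcal H$, and put $\Delta=\delta/\theta$. By (a),
$$2r\ge(\theta/\delta)^{2-2\sigma}.\tag{3}$$

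Let $x_J$ be the left endpoint of $J$. The *segment* of $(\ell,J)$ is the pair $(J,\tau)$, where $\tau$ is the dyadic $\Delta\times\delta$ rectangle containing $(a,ax_J+b)$. Let $\Sigma$ be the set of segments of pairs in $\mathcal H$.

**Step 2: there are few segments.** We claim that
$$\#\Sigma\lesssim_S\frac\theta\delta\cdot\frac{\#Z}{r^2}.\tag{4}$$
Let $\psi=\mathbf 1_{[-3,3]}-\frac6S\mathbf 1_{[-S/2,S/2]}$ and $Z_J=Z\cap(J\times\mathbb R)$. Define
$$F_J(\alpha,\beta)=\sum_{(x,y)\in Z_J}\psi\Big(\frac{y-\alpha(x-x_J)-\beta}\delta\Big).$$
Suppose $(J,\tau)$ is the segment of $(\ell,J)\in\mathcal H$ and $(\alpha,\beta)\in\tau$. Then $\alpha(x-x_J)+\beta$ differs from $ax+b$ by at most $2\delta$ on $J$. Therefore
$$F_J(\alpha,\beta)\ge n(\ell,J,\delta)-\tfrac6S\,n(\ell,J,S\delta)\ge r/2.\tag{5}$$

The function $\Psi=\psi*\psi$ is even, has integral zero, and is supported in $[-S,S]$. Hence $\Psi=G''$ for a $C^2$ function $G$ supported in $[-S,S]$. Fix a smooth $\chi\ge0$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. Then
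$$\iint\chi(\alpha)F_J^2\,d\beta\,d\alpha=\delta\sum_{(x,y),(x',y')\in Z_J}\int\chi(\alpha)\,\Psi\Big(\frac{y-y'-\alpha(x-x')}\delta\Big)d\alpha .$$

Put $\rho=|x-x'|$. The last integral vanishes unless $|y-y'|\le3\rho+S\delta$. If $\rho\ge\delta$, two integrations by parts produce a factor $(\delta/\rho)^2$. The remaining integrand is $O_S(1)$ and is supported on an interval of length $O_S(\delta/\rho)$. Thus the integral is $O_S(\min\{1,(\delta/\rho)^3\})$.

For fixed $(x,y)$, only $O_S(4^j)$ contributing points $(x',y')$ have $\rho\le2^j\delta$. Summing over $j\ge0$ gives
$$\iint\chi(\alpha) F_J^2\,d\beta\,d\alpha\lesssim_S\delta\,\#Z_J.$$
Each $\tau$ has area $\delta^2/\theta$ and lies in $\{|\alpha|\le2\}$. So (5), summed over $J$, proves (4).

**Step 3: counting the pairs.** Let $Q$ be a dyadic $\Delta$-square in the $(a,b)$-plane, with lower left corner $(a_Q,b_Q)$. The map
$$(a,b)\mapsto(\tilde a,\tilde b)=\Delta^{-1}(a-a_Q,b-b_Q)$$
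takes $L\cap Q$ to a product of two $(\theta,\sigma,2)$-sets in $[0,1)$.

To $(\ell,J)\in\mathcal H$ with $\ell\in Q$, assign the dyadic $\theta$-square containing $(x_J,\tilde ax_J+\tilde b)$. By (b), these squares satisfy the hypothesis of Theorem 2.3 at scale $\theta$. Let $m_Q$ be the number of distinct squares arising from $Q$.

A segment determines $J$ and $a_Q$, and it determines $b$ up to $O(\Delta)$. So it is compatible with $O(1)$ squares $Q$. For each such $Q$, it confines $\tilde ax_J+\tilde b$ to an interval of length $\delta/\Delta=\theta$. Thus $\sum_Qm_Q\lesssim\#\Sigma$. Theorem 2.3 and Hölder's inequality give
$$\#\mathcal H\lesssim\delta^{-\epsilon}\sum_Q\big(\theta^{-2\sigma}\#(L\cap Q)\big)^{1/3}m_Q^{2/3}\lesssim\delta^{-\epsilon}(\theta^{-2\sigma}\#L)^{1/3}(\#\Sigma)^{2/3}.$$
By (4) and then (3), the class $\mathcal H$ contributes at most
$$2r\,\#\mathcal H\lesssim_S\delta^{-\epsilon}\Big(\frac{\theta^{-2\sigma}(\theta/\delta)^2}{r}\Big)^{1/3}(\#L)^{1/3}(\#Z)^{2/3}\lesssim\delta^{-8\sigma/3-\epsilon}.$$

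**Step 4: induction on scales.** We have shown
$$\mathcal J(\delta)\le C_{S,\sigma,\epsilon}\,\delta^{-8\sigma/3-2\epsilon}+CS^{4\sigma-1}\mathcal J(S\delta).$$
Therefore $g(\delta)=\delta^{\Gamma(\sigma)+2\epsilon}\mathcal J(\delta)$ satisfies $g(\delta)\le C_{S,\sigma,\epsilon}+CS^{-2\epsilon}g(S\delta)$. Choose $S$ with $CS^{-2\epsilon}\le1/2$. Since $g$ is bounded for $\delta>1/S$, it is bounded for all $\delta$. ∎

## 4. Proof of Theorem A

Let $E=\Omega\cap P_1\cap\dots\cap P_4$, which we may assume is nonempty. Call a quantity *moderate* if its absolute value lies in $[R^{-C},R^C]$.

**Coordinates.** Let $(y_1,y_2,y_3)$ and $(c_1,c_2,c_3)$ be the barycentric coordinates of $y$ and $p_4$ with respect to $p_1,p_2,p_3$. Then $|c_i|\le R^C$.

Up to sign, each of the six numbers $y_i$ and $c_iy_j-c_jy_i$ ($i<j$) is the area of a triangle formed by $y$ and two tips, divided by the area of $p_1p_2p_3$. These numbers are therefore moderate on $\Omega$. In particular, $c_1$ or $c_2$ is moderate. The statement is symmetric in the indices $1,2$, so assume that $c_1$ is moderate.

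Put $\alpha=c_2/c_1$ and $\gamma=c_3/c_1$, and define
$$f_1=v=\frac{y_3}{y_2},\qquad f_2=u=\frac{y_3}{y_1},\qquad f_3=w=\frac{y_2}{y_1},\qquad f_4=b=\frac{c_1y_3-c_3y_1}{c_1y_2-c_2y_1}.$$
Then
$$u=vw,\qquad b=\frac{u-\gamma}{w-\alpha}.\tag{6}$$
On $\Omega$ these four functions are moderate. So are $w-\alpha$, $u-\gamma$ and $\gamma-\alpha v=(c_3y_2-c_2y_3)/(c_1y_2)$.

Each $f_i$ is a quotient $l/m$ of affine functions vanishing at $p_i$, so
$$f_i(y)-f_i(y')=\frac{\det(\nabla l,\nabla m)\,\det(y-p_i,\,y'-p_i)}{m(y)m(y')}.$$
Let $D$ be twice the area of $p_1p_2p_3$. The first determinant is $\pm1/D$ for $i\le3$ and $\pm c_1/D$ for $i=4$, so it is moderate. Also $|y-p_i|$ is moderate on $\Omega$. Hence, for $y,y'\in\Omega$, the difference $|f_i(y)-f_i(y')|$ is within a factor $R^C$ of the distance between $\pi_{p_i}(y)$ and $\pi_{p_i}(y')$.

It follows that a maximal $\delta$-separated subset $A_i$ of $f_i(E)$ is a $(\delta,\sigma,R^CK_i)$-set.

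**Pairs in a common tube.** Let $E_0$ be a maximal $\delta$-separated subset of $E$, and put $N=\#E_0$. For $y\in E_0$, round $v,u,w,b$ to nearest points $\bar v,\bar u,\bar w,\bar b$ of $A_1,A_2,A_3,A_4$. Primes denote values at a second point $y'$. By Cauchy–Schwarz, at least $N^2/\#A_3$ pairs $(y,y')\in E_0^2$ satisfy $\bar w=\bar w'$.

By (6),
$$v'=\frac{\gamma-\alpha v'}{w'-\alpha}+b'\qquad\text{and}\qquad\frac1{w-\alpha}=\frac b{u-\gamma}.$$
Since $|w-w'|\le2\delta$ for each of our pairs, we obtain
$$\Big|\bar v'-\bar b\,\frac{\gamma-\alpha\bar v'}{\bar u-\gamma}-\bar b'\Big|\le R^C\delta .$$
This is an incidence between the line $(\bar b,\bar b')\in A_4\times A_4$ and a point of
$$Z=\Big\{\Big(\frac{\gamma-\alpha v}{u-\gamma},\,v\Big):u\in A_2,\ v\in A_1\Big\}.$$

A point $(z_1,z_2)\in Z$ has $z_1$ moderate. It determines $v=z_2$ and $u=\gamma+(\gamma-\alpha z_2)/z_1$, and this inverse map is $R^C$-Lipschitz on $Z$. Thus $Z$ is a $(\delta,2\sigma,R^CK_1K_2)$-set.

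Each incidence arises from at most $R^C$ pairs. Indeed, the lines joining a point of $\Omega$ to two different tips meet at an angle at least $R^{-C}$. So $(\bar u,\bar b)$ determines $y$, and $(\bar v',\bar b')$ determines $y'$, up to an error $R^C\delta$.

Theorem 3.1 now gives
$$N^2\le R^C\,\#A_3\cdot I_{R^C\delta}(Z,A_4\times A_4)\lesssim R^CK_1K_2K_3K_4^2\,\delta^{-\sigma-\Gamma(\sigma)-\epsilon}.$$
Since $\sigma+\Gamma(\sigma)=2\Theta(\sigma)$, the theorem follows. ∎

## 5. Proof of Theorem B

We call a nonzero finite measure $\nu$ *$t$-Frostman* if $\nu(B(y,r))\lesssim r^t$ for all $y,r$. Such a measure satisfies $\nu(E)\lesssim\delta^tN_\delta(E)$.

### Part 1

Write $\pi_i=\pi_{p_i}$. It suffices to derive a contradiction from
$$\max_i\dim_P\pi_iY<\sigma<1,\qquad\dim_HY>t>\Theta(\sigma).$$

Take a $t$-Frostman measure $\nu$ on $Y$. Projecting from a third tip shows that $Y$ meets each line $p_ip_j$ in dimension at most $\sigma<t$. These lines are therefore $\nu$-null. By the definition of packing dimension, we may restrict $\nu$ to a compact set $Y_0\subset Y$ of positive measure such that

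* $Y_0\subset\Omega$ for some fixed $R$, and
* $N_\delta(\pi_iY_0)\lesssim\delta^{-\sigma}$ for all $i$ and $\delta$.

Let
$$s=\min_i\ \inf\{\dim_HW: W\text{ Borel},\ \pi_i\nu(W)>0\}\le\sigma .$$
Relabel so that the minimum occurs at $i=4$. This is allowed because no three tips are collinear.

The lower local dimension of every $\pi_i\nu$ is at least $s$ almost everywhere. Fix a small $\epsilon>0$ and put $s'=s+\epsilon<1$. We can then find a compact $Y_1\subset Y_0$ of positive measure such that $\dim_H\pi_4Y_1<s'$ and, for all $i$,
$$\pi_i\nu(J)\lesssim|J|^{s-\epsilon}\quad\text{whenever $J$ is an interval meeting $\pi_iY_1$ with }|J|\le1.\tag{7}$$
By Lemma 2.2, for arbitrarily small $\delta=2^{-k}$ there is a $(\delta,s',1)$-pencil $P_4$ with tip $p_4$ and $\nu(Y_1\cap P_4)\ge k^{-2}$.

For $i\le3$, let $A_i$ be the set of left endpoints of the dyadic $\delta$-intervals meeting $\pi_iY_1$. Put $K=\delta^{s'-\sigma-3\epsilon}\ge1$. Call a dyadic interval of length $r\in[\delta,1]$ *heavy* if it contains more than $K(r/\delta)^{s'}$ points of $A_i$.

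There are $\lesssim\delta^{3\epsilon}r^{-s'}$ heavy intervals of length $r$. By (7), all heavy intervals together have $\pi_i\nu$-measure $\lesssim k\delta^\epsilon$. Deleting their points from $A_i$ leaves a $(\delta,s',4K)$-set, which defines a pencil $P_i$ with tip $p_i$. For large $k$, Theorem A gives
$$\tfrac12k^{-2}\le\nu(Y_1\cap P_1\cap\dots\cap P_4)\lesssim K^{3/2}\delta^{t-\Theta(s')-\epsilon}.$$

Letting $\delta\to0$ and then $\epsilon\to0$, we get $t\le\Theta(s)+\frac32(\sigma-s)$. Both slopes of $\Theta$ exceed $3/2$, so $t\le\Theta(\sigma)$. This is the required contradiction. ∎

### Part 2

Fix $0<\sigma<1$ and $t$ with $\Theta(\sigma)<t<\dim_HY$. Choose two disjoint compact subsets of $Y$, each carrying a $t$-Frostman probability measure. Every $x$ lies outside one of them. So it suffices to consider one such set $Y_0$, with measure $\nu$, and to show that $\dim_H\pi_xY_0\ge\sigma$ for $\mu$-almost every $x\notin Y_0$.

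Let $X(k_0)$ be the set of $x\notin Y_0$ for which $\pi_xY_0$ has a cover as in Lemma 2.2. It contains every $x\notin Y_0$ with $\dim_H\pi_xY_0<\sigma$. There are countably many possible covers, and each works for a relatively closed set of $x$. Thus $X(k_0)$ is Borel, and the cover can be chosen as a Borel function of $x$.

Let $P_k(x)$ be the resulting $(2^{-k},\sigma,1)$-pencils, which may be empty. Put
$$m_k(y)=\mu\{x\in X(k_0):y\in P_k(x)\}.$$
By Fubini's theorem,
$$\mu(X(k_0))\le\sum_{k\ge k_0}\int m_k\,d\nu.\tag{8}$$

Let $\delta=2^{-k}$ and $\rho=\delta^\eta$, where $\eta>0$ is small. Suppose $m_k(y)\ge6\omega(\rho)$. Choose $x_1,\dots,x_4\in X(k_0)$ successively, with $y\in P_k(x_i)$, subject to the following conditions:

* $|x_1-y|>\rho$;
* $x_j$ is at distance more than $\rho$ from each line $yx_i$ with $i<j$;
* $x_3$ is at distance more than $\rho$ from the line $x_1x_2$.

Each choice excludes $\mu$-measure at most $3\omega(\rho)$. The admissible quadruples therefore have $\mu^4$-measure at least $(m_k(y)/2)^4$.

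For such a quadruple, the triangles $x_1x_2x_3$ and $yx_ix_j$ have area at least $\rho^2/2$. So for large $k$ we have $y\in\Omega$ with $R=2\rho^{-2}$. Fubini's theorem and Theorem A give
$$\int_{\{m_k\ge6\omega(\rho)\}}m_k^4\,d\nu\lesssim\delta^{t-\Theta(\sigma)-C\eta}\le\delta^{4\eta},$$
provided $\eta$ is small enough. By Hölder's inequality,
$$\int m_k\,d\nu\lesssim\omega(2^{-\eta k})+2^{-\eta k}.$$
This is summable in $k$ by the hypothesis on $\omega$. By (8), $\mu(X(k_0))\to0$ as $k_0\to\infty$. ∎

## 6. Proof of Theorem C

Write $\|\cdot\|$ for the sup-norm distance to the integer lattice.

**Lemma 6.1.** *Let $T:\mathbb R^d\to\mathbb R^k$ be linear, with $|T^{\mathsf T}n|\gtrsim|n|^{-2}$ for all $n\in\mathbb Z^k\setminus\{0\}$. Fix $q>2$ and $c_1,c_2>0$. For small $\beta$ and $N=\beta^{-q}$, uniformly in $w\in\mathbb R^k$,*
$$|\{h\in\mathbb R^d:|h|\le c_1N,\ \|Th+w\|\le c_2\beta\}|\asymp N^d\beta^k .$$

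*Proof.* For smooth compactly supported $\chi,\psi$, Poisson summation gives
$$\int\chi\Big(\frac hN\Big)\sum_{m\in\mathbb Z^k}\psi\Big(\frac{Th+w-m}\beta\Big)dh=N^d\beta^k\sum_{n\in\mathbb Z^k}\hat\psi(\beta n)\,\hat\chi(-NT^{\mathsf T}n)\,e^{2\pi in\cdot w}.$$
Fix $\kappa>0$ with $2+2\kappa<q$. The terms with $0<|n|\le\beta^{-1-\kappa}$ sum to $o(1)$ by the rapid decay of $\hat\chi$. The remaining terms with $n\neq0$ sum to $o(1)$ by the rapid decay of $\hat\psi$. Apply this to nonnegative smooth minorants and majorants of the two indicator functions. ∎

**The model.** We first use the functions
$$f_1=u,\qquad f_2=v,\qquad f_3=\frac vu,\qquad f_4=\frac{v-1}{u-1}.$$
Their level sets form four pencils whose tips are in general position in $\mathbb{RP}^2$. Put
$$\phi(z)=(\log|z|,\log|z-1|),$$
$$\Lambda(u,v)=(\log|u|,\ \log|u-1|,\ \log|v|,\ \log|v-1|,\ \log|u-v|).$$
Since $f_3-1=(v-u)/u$ and $f_4-1=(v-u)/(u-1)$, every component of $\phi\circ f_i$ is a component of $\Lambda$ or a difference of two components. Hence, for every real $\lambda$,
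$$\|\lambda\,\phi(f_i(y))\|\le2\|\lambda\,\Lambda(y)\|.\tag{9}$$
Thus five conditions on $y$ impose two conditions on each of its four projections. This is the source of the ratio $5/2$.

Let $\xi=2^{1/3}$, $y_0=(\xi,2\xi+1)$ and $z_i=f_i(y_0)$. We check that $T=D\Lambda(y_0)$ and $T_i=D\phi(z_i)$ satisfy the hypothesis of Lemma 6.1.

Each $z_i$ is irrational, so $T_i^{\mathsf T}n=n_1/z_i+n_2/(z_i-1)\neq0$ for $n\ne0$. The two components of $T^{\mathsf T}n$ are
$$\frac{n_1}\xi+\frac{n_2}{\xi-1}-\frac{n_5}{\xi+1},\qquad\frac{n_3}{2\xi+1}+\frac{n_4}{2\xi}+\frac{n_5}{\xi+1}.$$
Since $\xi$ has degree three, the first vanishes only if $n_1=n_2=n_5=0$. The second then vanishes only if $n_3=n_4=0$.

All these numbers lie in the cubic field $\mathbb Q(\xi)$, have bounded denominators, and have conjugates of size $O(|n|)$. Taking norms shows that the nonzero ones have absolute value $\gtrsim|n|^{-2}$.

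**Construction.** Choose $q>2$ with
$$\frac{q-1}{q+1}<\sigma,\qquad\frac{2q-3}{q+1}>t.\tag{10}$$
This is possible because $\sigma>1/3$ and $\frac{2q-3}{q+1}=\frac12\big(5\,\frac{q-1}{q+1}-1\big)$.

Let $\beta$ be small, and put $N=\beta^{-q}$, $\lambda=N/\beta$ and $r_j=\beta\lambda^{-j}$. Let $U$ be a disc about $y_0$ that avoids the lines joining the tips. Take it so small that $|D\Lambda-T|\le\beta^2/N$ on $U$ and $|D\phi-T_i|\le\beta^2/N$ on $f_i(U)$. Fix $0<c<1/4$ with $c|T|\le1/4$.

Consider a disc $B(y_*,cr_j)\subset U$, and write its points as $y=y_*+\lambda^{-j-1}h$ with $|h|\le cN$. Then, for some $w$,
$$\lambda^{j+1}\Lambda(y)=w+Th+O(\beta^2).$$
By Lemma 6.1, the set $\{|h|\le cN/2:\|w+Th\|\le\beta/2\}$ has area $\gtrsim N^2\beta^5$. It therefore contains $m$ points that are $\beta$-separated, for an integer $m\asymp N^2\beta^3$ independent of the disc.

The corresponding closed discs of radius $cr_{j+1}$ in the $y$-plane lie in the original disc and are $r_{j+1}/2$-separated. On each of them, $\|\lambda^{j+1}\Lambda(y)\|\le\beta$.

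Start with any closed disc of radius $cr_{j_0}$ in $U$ and iterate. We obtain a Cantor set $Y$ on which $\|\lambda^j\Lambda\|\le\beta$ for all $j>j_0$. By the mass distribution principle,
$$\dim_HY=\frac{\log m}{\log\lambda}.$$
As $\beta\to0$ this tends to $(2q-3)/(q+1)$, so it exceeds $t$ for small $\beta$.

**The projections.** Let $I$ be an interval of length $r_j$, with $j\ge j_0$, that contains a point $z_*\in f_i(Y)$. Write $z=z_*+\lambda^{-j-1}h$. By (9), there is $w$ such that every $z\in I\cap f_i(Y)$ satisfies $|h|\le N$ and $\|w+T_ih\|\le3\beta$.

By Lemma 6.1, the $\beta$-neighbourhood of this set of $h$ has length $\lesssim N\beta^2$. So $I\cap f_i(Y)$ is covered by $O(N\beta)$ intervals of length $r_{j+1}$. By (10), this number is at most $\lambda^\sigma$ for small $\beta$. Iterating gives
$$N_\delta(f_i(Y)\cap I)\lesssim(|I|/\delta)^\sigma\quad\text{for all intervals $I$ with }|I|\ge\delta .$$

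Finally, apply a projective map that takes the model tips to $p_1,\dots,p_4$. Choose the initial disc to avoid the line that is sent to infinity. The map is bi-Lipschitz on that disc, and the induced maps from the values of $f_i$ to directions at $p_i$ are bi-Lipschitz. Both conclusions are therefore preserved. ∎

## 7. Proof of Theorem D

Let $d\in\{1,2\}$ and $0<t<d$, and let $Q_0\subset\mathbb R^d$ be a cube. Call a family of sets $G_\delta\subset Q_0$ *$t$-regular* if $\#G_\delta\lesssim\delta^{-t}$ and there is $c>0$ with the following property. Every cube $Q\subset Q_0$ contains, for all small $\delta$, at least $c|Q|\delta^{-t}$ points of $G_\delta$ that are $c\delta^{t/d}$-separated.

We use two examples. The first is the grid $n^{-1}\mathbb Z^d$ with $n=\lceil\delta^{-t/d}\rceil$, or its image under a fixed diffeomorphism.

The second is the set of rational points with common denominator $q\le n=\delta^{-t/(d+1)}$. By Dirichlet's theorem, every point lies within $O(q^{-1}n^{-1/d})$ of such a rational point. For a small constant $c'$ and large $n$, the balls with $q\le c'n$ cover at most half of a given cube. The rest of the cube lies within $O(\delta^{t/d})$ of the rational points. A maximal $\delta^{t/d}$-separated subset then proves regularity.

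**Lemma 7.1.** *For each $k$, let $G^{(k)}$ be one of finitely many $t$-regular families. If $\delta_k\to0$ fast enough, there is a compact set of Hausdorff dimension $t$ that lies within $\delta_k$ of $G^{(k)}_{\delta_k}$ for every $k$.*

*Proof.* In the middle half of each cube of stage $k-1$, choose separated points of $G^{(k)}_{\delta_k}$ as in the definition. The cubes of stage $k$ have side $\delta_k$ and are centred at these points. Divide the mass of each cube equally among its children, and let $m_k$ be the largest mass at stage $k$.

A ball of radius $r\in[\delta_k,\delta_{k-1}]$ has mass
$$\lesssim m_{k-1}\delta_{k-1}^{-d}(\delta_k^t+r^d).$$
If $\delta_{k-1}=\delta_k^{o(1)}$, then $m_k\le\delta_k^{t-o(1)}$, and the displayed bound is at most $r^{t-o(1)}$. So the limit set has dimension at least $t$. The upper bound follows from $\#G_\delta\lesssim\delta^{-t}$. ∎

Use one sequence $\delta_k$ for all the sets below. Let $D\subset[0,1]$ be a compact set of dimension $s$ whose points lie, for every $k$, within $\delta_k$ of a fraction $p/q$ with $q\le\delta_k^{-s/2}$.

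**Part 1.** Let $X=\{0,1\}\times D$. Then $\dim_H(X\setminus\ell)=s$ for every line $\ell$. For $j=0,1$, put
$$g_j(y_1,y_2)=\Big(\frac1{y_1-j},\frac{y_2}{y_1-j}\Big).$$
Construct $Y\subset[2,3]^2$ of dimension $t$ by Lemma 7.1. At stage $k$ use $g_j^{-1}(n^{-1}\mathbb Z^2)$, where $j\equiv k\pmod 2$ and $n=\lceil\delta_k^{-t/2}\rceil$.

The line from $x=(j,a)$ to $y$ has slope $v-au$, where $(u,v)=g_j(y)$. Suppose $x\in X$ and $k\equiv j\pmod 2$, and let $p/q$ approximate $a$ at stage $k$. For $y\in Y$, the slope is bounded and lies within $O(\delta_k)$ of $(nq)^{-1}\mathbb Z$. Hence $N_{\delta_k}(\pi_xY)\lesssim\delta_k^{-(s+t)/2}$ for infinitely many $k$, which gives $\dim_H\pi_xY\le(s+t)/2$.

**Part 2.** Let $X=\{(a,a^2):a\in D\}$. Construct $Y\subset[2,3]^2$ of dimension $t$ from the rational points with common denominator at most $n=\delta_k^{-t/3}$.

Each $x\in X$ lies within $O(\delta_k)$ of a point with homogeneous coordinates $\mathbf x=(q^2,pq,p^2)$, where $|\mathbf x|\lesssim\delta_k^{-s}$. The line joining $\mathbf x$ to $\mathbf y\in\mathbb Z^3\cap B(0,Cn)$ depends only on the coset $\mathbf y+\mathbb Z\mathbf x$.

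Each such coset has $\gtrsim n/|\mathbf x|$ points in $B(0,2Cn)$, so there are $\lesssim n^2|\mathbf x|$ cosets. Thus $N_{\delta_k}(\pi_xY)\lesssim\delta_k^{-2t/3-s}$ for every $k$, which gives $\dim_H\pi_xY\le 2t/3+s$. ∎

## 8. Proof of Theorem E

Represent the centres by vectors $\mathbf p_i\in\mathbb R^3$, labelled so that $\mathbf p_1,\mathbf p_2,\mathbf p_3$ form a basis. Each line $p_ip_j$ misses some centre, so it contains at most $n$ common points. Discard these points. Also discard every point that is then alone on its line of the fourth pencil. This removes at most $7n$ points. Let $N$ be the number remaining, and assume $N>0$.

Each line $\ell$ of the fourth pencil is a topological circle. Orient it, and let $y'$ be the successor of $y$ among the remaining points on $\ell$. For $i\le3$, let $d_i(y)$ be the distance between the lines $p_iy$ and $p_iy'$ in the cyclic order of the $i$-th pencil.

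Projection from $p_i$ preserves or reverses cyclic order, so $\sum_{y\in\ell}d_i(y)\le n$. Summing over $\ell$ and $i$ shows that at least $N/2$ points satisfy
$$d_i(y)\le6n^2/N\qquad(i=1,2,3).$$

For each such $y$ there is a unique vector $\mathbf z\in\mathbb R^3$ such that $\mathbf z$ represents $y$ and $\mathbf z+\mathbf p_4$ represents $y'$. Distinct points give distinct vectors.

In $\mathbb R^3/\mathbb R\mathbf p_i$, the lines $p_iy$ and $p_iy'$ are two distinct one-dimensional subspaces. They contain the images of $\mathbf z$ and $\mathbf z+\mathbf p_4$ respectively, so together they determine the image of $\mathbf z$. There are at most $12n^3/N$ possible pairs of lines.

Thus, in the basis $\mathbf p_1,\mathbf p_2,\mathbf p_3$, we have a set of at least $N/2$ vectors whose three coordinate-plane projections each have at most $12n^3/N$ elements. The Loomis–Whitney inequality gives
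$$(N/2)^2\le(12n^3/N)^3,$$
and so $N\lesssim n^{9/5}$. ∎

## References

[ARS] N. Alon, I. Ruzsa, J. Solymosi, *Sums, products and ratios along the edges of a graph*, arXiv:1802.06405.

[CSWZ] A. Cohen, P. Shmerkin, H. Wang, D. Zakharov, *Spread-out Furstenberg sets II: general configurations and fractal restricted projections*, arXiv:2610.13682.

[CS] M. Csörnyei, D. M. Stull, *Improved bounds for radial projections in the plane*, arXiv:2508.18228.

[DO] C. Demeter, W. O'Regan, *Incidence estimates for quasi-product sets and applications*, arXiv:2511.15899.

[FR] Y. Fu, K. Ren, *Incidence estimates for $\alpha$-dimensional tubes and $\beta$-dimensional balls in $\mathbb R^2$*, J. Fractal Geom. 11 (2024).

[GSW] L. Guth, N. Solomon, H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).

[KM] R. Kaufman, P. Mattila, *Hausdorff dimension and exceptional sets of linear transformations*, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975).

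[KT] N. H. Katz, T. Tao, *Some connections between Falconer's distance set conjecture and sets of Furstenburg type*, New York J. Math. 7 (2001).

[LS] B. Liu, C.-Y. Shen, *Intersection between pencils of tubes, discretized sum-product, and radial projections*, arXiv:2001.02551.

[OSW] T. Orponen, P. Shmerkin, H. Wang, *Kaufman and Falconer estimates for radial projections and a continuum version of Beck's theorem*, Geom. Funct. Anal. 34 (2024).

[RW] O. Roche-Newton, A. Warren, *Improved bounds for pencils of lines*, arXiv:1805.09188.

[RZ] O. E. Raz, J. Zahl, *On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes–Rónyai theorem*, Geom. Funct. Anal. 34 (2024).

[SZ] J. Solymosi, J. Zahl, *Improved Elekes–Szabó type estimates using proximity*, J. Combin. Theory Ser. A 201 (2024).

[WW] H. Wang, S. Wu, *Two-ends Furstenberg estimates in the plane*, arXiv:2509.21869.
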